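\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Construction}[Theorem]{Construction}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\dec}[1]{\langle #1\rangle}
\newcommand{\saw}[1]{(\!(#1)\!)}
\DeclareMathOperator{\Sgn}{Sgn}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Ind}{Ind}
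\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\Hyp}{Hyp}

\title{The optimal codimension 2 transfer of signatures in $L$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N\subset M$ be a submanifold of codimension 2 as in the invariance theorem of Higson, Schick and Xie. Luo proved that a homotopy equivalence onto $M$ changes the $L$-theoretic signature of $N$ by an element of order dividing 4. Under a weaker hypothesis, we construct a transfer on symmetric and quadratic $L$-groups which lowers the decoration by two and carries the signature of $M$ exactly to that of $N$. We then prove that this is optimal. The order can be exactly 4, already for $M=N\times T^2$ with $\pi_1(N)$ virtually free, and for simple homotopy equivalences the optimal bound is 2. In $C^*$-algebra $K$-theory we remove the factor 2 when $\dim M$ is even.
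\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A closed oriented smooth $n$-manifold $X$ with a map to $B\pi$ has two signatures.

(1) The class $\Sgn^K(X)\in K_n(C^*_{\max}\pi)$ is the index of the signature operator with coefficients in the Mishchenko bundle.

(2) The class $\Sgn^L(X)\in L^n_h(\Z\pi)$ is represented by the symmetric Poincar\'e complex of $X$.

Let $M$ be a closed connected oriented smooth $m$-manifold with $\Gamma=\pi_1(M)$, and let $N\subset M$ be a closed connected oriented submanifold of codimension 2. For a map $f\colon M'\to M$ transverse to $N$ put $N'=f^{-1}(N)$. The signatures of $M'$ and $N'$ are always pushed forward along $f$, and homotopy equivalences preserve orientations. Consider the hypothesis
\begin{equation}\label{star}
\text{$N$ has trivial normal bundle,\quad $\pi_1(N)\hookrightarrow\pi_1(M)$,\quad $\pi_2(N)\twoheadrightarrow\pi_2(M)$.}
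\end{equation}
It comes from the scalar curvature obstruction of Hanke, Pape and Schick \cite{HPS}. Higson, Schick and Xie \cite{HSX} showed that under \eqref{star} a homotopy equivalence satisfies $2(\Sgn^K(N')-\Sgn^K(N))=0$ over the reduced $C^*$-algebra of $\pi_1(N)$. Kubota and Schick \cite{KS} derived this over the maximal algebra from a transfer map. In \cite{HSX} it is asked whether the factor 2 is needed, and whether the theorem lifts to an equality in $L$-theory. Write
\[
\delta(f)=\Sgn^L(N')-\Sgn^L(N)\in L_h^{m-2}(\Z\pi),
\]
and denote the decorations $s,h,p$ also by $\dec2,\dec1,\dec0$. The best result in $L$-theory so far is the following.

\begin{Theorem}[Luo {\cite[Theorem 1.2]{Luo}}]\label{Luo}
Assume \eqref{star} and let $\pi=\pi_1(N)$. There is a homomorphism of quadratic $L$-groups $L^h_*(\Z\Gamma)\to L^{\dec{-1}}_{*-2}(\Z\pi)$ which sends the surgery obstruction of a normal map $f$ to that of $f|_{N'}$. If $f$ is a homotopy equivalence, then $4\delta(f)=0$.
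\end{Theorem}

We first strengthen the transfer. Let $\pi\le\Gamma$ be any subgroup containing the image of $\pi_1(N)$. Then $N$ lifts to the cover $\overline M$ of $M$ with group $\pi$. Let $u\in H^2(\overline M;\Z)$ be the class dual to this lift. Hypothesis \eqref{star} implies $u=0$ for $\pi=\pi_1(N)$, but not conversely (Remark \ref{weaker}).

\begin{Theorem}\label{transfer}
Let $j\in\{1,2\}$. Below, $f\colon M'\to M$ ranges over all maps from closed oriented manifolds which are transverse to $N$.
\begin{enumerate}
\item Suppose that $u$ vanishes on $\pi_2(\overline M)$, and let $\Pi$ be the central extension of $\pi$ by $\Z$ defined by $u$. There is a homomorphism $L^*_{\dec j}(\Z\Gamma)\to L^{*-1}_{\dec{j-1}}(\Z\Pi)$ which sends $\Sgn^L(M')$ to the signature of the normal circle bundle of $N'$.
\item Suppose that $u=0$. There is a homomorphism
\[
\rho_{M,N}\colon L^*_{\dec j}(\Z\Gamma)\longrightarrow L^{*-2}_{\dec{j-2}}(\Z\pi)
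\quad\text{with}\quad\rho_{M,N}(\Sgn^L(M'))=\Sgn^L(N').
\]
\item Both statements also hold for quadratic $L$-groups and surgery obstructions of degree one normal maps.
\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{invariance}
Suppose that $u=0$ and that $f$ is a homotopy equivalence.
\begin{enumerate}
\item The class $\delta(f)$ vanishes in $L^{m-2}_{\dec{-1}}(\Z\pi)$, and $4\delta(f)=0$. If $f$ is simple, it vanishes in $L^{m-2}_p(\Z\pi)$, and $2\delta(f)=0$.
\item We have $\Sgn^K(N')=\Sgn^K(N)$ in $K_{m-2}(C^*_{\max}\pi)$ if $m$ is even, or if $f$ is simple, or if $K_{-1}(\Z\pi)$ is generated by classes induced from finite subgroups.
\end{enumerate}
\end{Corollary}

One would like to have $\delta(f)=0$, or at least $2\delta(f)=0$ as in $K$-theory. Our main result is that both statements are false.

\begin{Theorem}\label{sharp}
There is a finitely generated virtually free group $\pi$ with the following property. For every sufficiently large $m\equiv0\pmod4$ there is a closed connected oriented smooth manifold $N^{m-2}$ with $\pi_1(N)=\pi$ such that, for $N\times\{\mathrm{pt}\}\subset M=N\times T^2$,
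\begin{enumerate}
\item some homotopy equivalence $f\colon M'\to M$ has $\delta(f)$ of order exactly $4$;
\item some simple homotopy equivalence $f\colon M'\to M$ has $\delta(f)$ of order exactly $2$.
\end{enumerate}
\end{Theorem}

These pairs satisfy \eqref{star}. Hence both constants in Corollary \ref{invariance}(1) are optimal, and the decoration $\dec{j-2}$ in Theorem \ref{transfer}(2) cannot be raised for either $j$. We do not determine the best constants in each of the other residue classes of $m$. We also leave open whether the factor 2 is ever needed in $K$-theory for odd $m$. By Corollary \ref{invariance}(2), an example would contradict the Farrell--Jones conjecture for $K_{-1}(\Z\pi)$.

The local system behind Theorem \ref{transfer} is that of \cite{KS} and \cite{Luo}, and cohomological hypotheses related to $u=0$ appear in \cite{NSZ,Kub}. We evaluate it by a gluing argument instead of the simplicial computations of \cite{Luo}. It is remarked in \cite[Section 3]{HSX}, without an example, that a factor 2 can be necessary in $L$-theory. The difficulty in Theorem \ref{sharp} is to find an element of order 4 which is a surgery obstruction between closed manifolds and also survives symmetrization. For finite groups the signature part of such obstructions vanishes in positive degrees \cite{HMTW,HU}, so we use a graph of finite 2-groups.

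Sections 2 and 3 set up the geometry and define the transfer. Section 4 studies the category at infinity and proves a Mayer--Vietoris statement for graphs of groups. Theorem \ref{transfer} and its corollary are proved in Section 5, and Theorem \ref{sharp} in Section 6. The Appendix contains the computations for finite 2-groups used there.

Chain complexes are bounded but may lie in any degrees, so all our $L$-groups are 4-periodic. Corollary \ref{invariance} is deduced from the quadratic groups. It therefore holds for the non-periodic symmetric groups too, as does Theorem \ref{sharp}. We use algebraic surgery, gluing, the product formula and the symmetrization $1+T$ as in \cite{R80}.

\section{Geometric setting}

\begin{Construction}\label{setting}
Assume that $u$ vanishes on $\pi_2(\overline M)$.

(1) Let $D$ be a closed tubular neighborhood of $N$, and put $S=\partial D$ and $W=M\setminus\mathring D$. For the covering $p\colon\overline M\to M$ write $p^{-1}(D)=\overline D\sqcup D_1$. Here $\overline D\cong D$ is the neighborhood of the chosen lift $\overline N$.

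(2) Take a complex line bundle over $\overline M$ with a section vanishing transversally along $\overline N$ and nowhere else. Its circle bundle $E$ has Euler class $u$. By the homotopy sequence, $\Pi=\pi_1(E)$ is a central extension of $\pi$ by $\Z$.

(3) The section gives a map $\overline M\setminus\overline N\to E$. Pulling back the universal cover of $E$ gives a local system $\cV$ of free $\Z\Pi$-modules of rank one on $\overline M\setminus\overline N$. We regard $\cV$ also as a local system on $S\cong\partial\overline D$. The signature in Theorem \ref{transfer}(1) is taken with these coefficients.

(4) If $u=0$, then $E\cong\overline M\times S^1$ and $\Pi=\pi\times\Z$. The resulting map $S\to S^1$ has degree one on the fibers. It therefore gives a trivialization $S\cong N\times S^1$ in which $S\to B\pi\times S^1$ is homotopic to the product map.
\end{Construction}

\begin{Remark}\label{weaker}
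Under \eqref{star} the map $\overline N\to\overline M$ is 2-connected, hence injective on $H^2$. Since $u$ restricts to the Euler class of the normal bundle, $u=0$. For $m\geq4$, a connected sum with $S^2\times S^{m-2}$ away from $N$ preserves the condition $u=0$ but destroys \eqref{star}.
\end{Remark}

\section{Transfer map}

Let $R$ be a ring with involution. Let $\cC(R)$ be the category of free $R$-modules with a finite or countable basis, whose morphisms are the row and column finite matrices. Its involution is conjugate transposition. The \emph{category at infinity} $\cQ(R)$ is its quotient by the finite matrices. It is equivalent to the category of finitely generated free modules over the suspension ring $\Sigma R$, and $K_1(\Sigma R)=K_0(R)$, $K_0(\Sigma R)=K_{-1}(R)$. A complex over $\cQ(R)$ is \emph{simple} if the torsion of its duality map vanishes in $K_1(\Sigma R)$.

\begin{Theorem}\label{suspension}
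There are natural homomorphisms $\partial\colon L^{n+1}_h(\Sigma R)\to L^n_p(R)$ and $\partial\colon L_s^{n+1}(\Sigma R)\to L^n_h(R)$, and the first is an isomorphism. The same holds for quadratic groups.
\end{Theorem}

In the quadratic case this is known \cite{R92,CP,Luo}. We recall the proof in Section 4, in a form that covers both cases. We put $L^n_{\dec{-1}}(R)=L^{n+1}_p(\Sigma R)$, which in the quadratic case is the usual lower $L$-group. By the Rothenberg sequences of $R$ and $\Sigma R$, the kernels of
\begin{equation}\label{Roth}
L_h^n(R)\longrightarrow L^n_p(R)\longrightarrow L^n_{\dec{-1}}(R)
\end{equation}
are natural quotients of Tate cohomology groups of $\widetilde K_0(R)$ and $K_{-1}(R)$ respectively. So each is killed by 2, and likewise in the quadratic case.

\begin{Construction}\label{rho}
Push $\cV$ forward by taking direct sums over the fibers of $p$:
\[
\cH_W=p_!(\cV|_{p^{-1}(W)}),\qquad \cH_D=p_!(\cV|_{D_1}).
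\]
These are unitary local systems in $\cC(\Z\Pi)$ on $W$ and $D$, because their holonomy matrices are monomial with entries in $\Pi$. We have
\begin{equation}\label{split}
\cH_W|_S=\cV\oplus\cH_D|_S .
\end{equation}
In $\cQ(\Z\Pi)$ the summand $\cV$ is zero, so the two systems glue over $M$. The holonomy is a unitary representation $\rho$ of $\Gamma$ in $\cQ(\Z\Pi)$. Since $\pi_1(W)\to\Gamma$ is onto, each $\pm\rho(\gamma)$ lifts to an automorphism in $\cC(\Z\Pi)$ and so has trivial torsion. For $j=1,2$ we obtain
\[
\partial\rho_*\colon L^*_{\dec j}(\Z\Gamma)\longrightarrow L^{*-1}_{\dec{j-1}}(\Z\Pi).
\]
If $u=0$, define $\tau\colon\Z[\pi\times\Z]\to\Sigma\Z\pi$ by letting $\pi$ act diagonally and the generator of $\Z$ by the shift. Set
\[
\rho_{M,N}=\tau_*\partial\rho_*\colon L^*_{\dec j}(\Z\Gamma)\longrightarrow L^{*-1}_{\dec{j-1}}(\Sigma\Z\pi)\cong L^{*-2}_{\dec{j-2}}(\Z\pi).
\]
The quadratic transfer is defined in the same way.
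\end{Construction}

\section{The category at infinity}

For Theorem \ref{sharp} we must keep track of projective classes. Write $[y]\in\widetilde K_0(R)$ for the Euler class of a finite projective complex.

\begin{Definition}
A cobordism $B$ between projective Poincar\'e complexes $y$ and $y'$ is \emph{strict} if $[B]=[y]$. Duality then gives $[y']=[y]$. Let $\cW^n(R)$ and $\cW_n(R)$ be the sets of strict cobordism classes of $n$-dimensional symmetric and quadratic Poincar\'e complexes.
\end{Definition}

The hyperbolic complex $C\oplus C^{n-*}$ defines an element $\Hyp(b)$ depending only on $b=[C]$. By adding a hyperbolic complex to the boundary, one can give a null-cobordism any prescribed class. It follows that $\cW^n(R)$ is a group under direct sum, and that $\cW^n(R)\to L^n_p(R)$ is onto with kernel $\{\Hyp(b)\}$. The kernel of $y\mapsto[y]$ is $L^n_h(R)$. The same holds for $\cW_n(R)$. For even $n$ we have $[\Hyp(b)]=b+b^*$ and $\Hyp(b^*)=\Hyp(b)$. Hence
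\begin{equation}\label{double}
\mathbf d\colon L_n^p(R)\longrightarrow L^h_n(R),\qquad \mathbf d(y)=2y-\Hyp([y])
\end{equation}
is a natural homomorphism, and it sends the image of $x\in L_n^h(R)$ to $2x$.

\begin{Lemma}\label{boundary}
Each $(n+1)$-dimensional symmetric Poincar\'e complex $X$ over $\cQ(R)$ has a class $\partial X\in\cW^n(R)$ with the following properties.
\begin{enumerate}
\item It is additive and commutes with change of rings. It is invariant under isomorphisms given by monomial matrices between cofinite subsets of the bases.
\item If $X$ is the image of a Poincar\'e pair over $\cC(R)$ whose boundary $y$ is finitely generated, then $\partial X=y$.
\end{enumerate}
The same holds for quadratic complexes.
\end{Lemma}

\begin{proof}
Represent the differentials and the finitely many structure maps of $X$ in $\cC(R)$. The required equations hold up to finitely many finite matrices. Working downwards in degree, choose summands $K_r$, each spanned by finitely many basis elements, which contain the images of these errors and satisfy $d(K_r)\subset K_{r-1}$. Dividing by $K$ gives a symmetric complex $(C,\phi)$ over $\cC(R)$ which lifts $X$. Its algebraic boundary is the $n$-dimensional Poincar\'e complex $\operatorname{cone}(\phi_0\colon C^{n+1-*}\to C)_{*+1}$. This is contractible over $\cQ(R)$, hence homotopy equivalent to a finite projective complex over $R$; see \cite[Section 4]{Luo}. Let $\partial X$ be its class.

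Suppose $K\subset C$ is a subcomplex spanned by finitely many basis elements. The boundaries of $C$ and $C/K$ differ by an algebraic surgery with trace $\operatorname{cone}(C^{n+1-*}\to C/K)_{*+1}$. This cobordism is strict because $K$ is finite and free. By the procedure above, two lifts of $X$ have a common quotient of this kind, also after an identification as in (1). So $\partial X$ is well defined and (1) holds. In (2), the algebraic Thom complex of the pair is a lift of $X$, and its boundary is homotopy equivalent to $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{suspension}]
A null-cobordism of $X$ lifts in the same way. The desuspended cone of its duality map is a finitely dominated null-cobordism of $\partial X$. Under $K_1(\Sigma R)=K_0(R)$, the classes of these cones are, up to sign, the torsions of the duality maps. So both homomorphisms are defined.

Every Poincar\'e complex $y$ over $\cC(R)$ bounds there, since $y\oplus y^{\oplus\infty}\cong y^{\oplus\infty}$. A projective Poincar\'e complex is homotopy equivalent to one over $\cC(R)$, and a null-cobordism of the latter gives a preimage under $\partial$. If $\partial X$ bounds a projective complex, glue this to the algebraic thickening of a lift of $X$. The result is a closed complex over $\cC(R)$, so it bounds, and its image is homotopy equivalent to $X$.
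\end{proof}

The quadratic version of the next lemma belongs to Cappell's splitting theory \cite{Cap}. We need the symmetric version with control of projective classes. The proof uses the operator of Julg and Valette \cite{JV}.

\begin{Lemma}\label{MV}
Let $\pi$ be the fundamental group of a finite graph of finite groups $G_v,G_e$. Take each edge with both orientations $e,\bar e$, and let $t(e)$ be the terminal vertex. If $z\in L^n_h(\Z G_{v_0})$ maps to zero in $L^n_h(\Z\pi)$, then there are $y_e=-y_{\bar e}\in\cW^n(\Z G_e)$ with
\[
\sum_{t(e)=v}\Ind_{G_e}^{G_v}y_e=\begin{cases}z&v=v_0,\\0&v\ne v_0\end{cases}\qquad\text{in }\cW^n(\Z G_v).
\]
\end{Lemma}

\begin{proof}
Let $x_0$ be the vertex of the Bass--Serre tree with stabilizer $G_{v_0}$. Regard $\Z\pi$, with its left $\pi$-action, as an object $\cM_v$ of $\cC(\Z G_v)$ and as an object $\cE_e=\cE_{\bar e}$ of $\cC(\Z G_e)$. These have one summand of rank one for each vertex or edge of the tree of the given type. Let $\cE_e^+$ be the sum over the edges of type $e$ which point away from $x_0$. Each vertex other than $x_0$ is the endpoint of exactly one edge pointing away from $x_0$. So there are monomial isometries
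\begin{equation}\label{JV}
\cE_e=\cE_e^+\oplus\cE_{\bar e}^+,\qquad
\cM_v\cong\bigoplus_{t(e)=v}\Ind\cE_e^+\ \oplus\ \begin{cases}\Z G_{v_0}&v=v_0,\\0&v\neq v_0.\end{cases}
\end{equation}
They are $G_{v_0}$-equivariant. Replacing $x_0$ by $\gamma x_0$ changes the direction of only finitely many edges. Hence $\cE_e^+$ is a unitary representation of $\pi$ in $\cQ(\Z G_e)$, and \eqref{JV} is $\pi$-equivariant modulo finite matrices.

Represent $z$ by a free complex, and let $B$ be a free null-cobordism of it over $\Z\pi$. Then $B\otimes\cE_e^+$ is a Poincar\'e pair over $\cQ(\Z G_e)$. Its boundary is the image of the Poincar\'e complex $z\otimes\cE_e^+$ over $\cC(\Z G_e)$. Choose a null-cobordism $B_e$ of the latter over $\cC(\Z G_e)$, and put
\[
X_e=(B\otimes\cE_e^+)\cup-B_e,\qquad y_e=\partial X_e .
\]
By \eqref{JV}, $X_e\oplus X_{\bar e}$ is the image of the closed complex $(B\otimes\cE_e)\cup-(B_e\oplus B_{\bar e})$. Likewise $\bigoplus_{t(e)=v}\Ind X_e$ is the image of the pair $(B\otimes\cM_v)\cup-\bigoplus_{t(e)=v}\Ind B_e$. The boundary of this pair is $z$ if $v=v_0$ and is zero otherwise. Now apply Lemma \ref{boundary}.
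\end{proof}

\section{Proof of Theorem \ref{transfer}}

\begin{Lemma}\label{glue}
Let $X=X_1\cup_SX_2$ be a closed oriented manifold, split along $S=\partial X_1$. Let $\cH_i$ be a unitary local system in $\cC(R)$ on $X_i$. Suppose that $\cH_1|_S\cong\cV\oplus\cH_2|_S$ isometrically, with $\cV$ of finite rank on each component, and let $\cH$ be the glued system in $\cQ(R)$. Then
\[
\partial\Sgn^L(X;\cH)=\Sgn^L(S;\cV).
\]
The same formula holds for the surgery obstruction of a degree one normal map to $X$ transverse to $S$.
\end{Lemma}

\begin{proof}
Let $Y_i$ be the symmetric Poincar\'e pair of $X_i$ with coefficients in $\cH_i$. The boundary of $Y_1$ is the sum of the complex of $(S;\cV)$ and the negative of the boundary of $Y_2$. Glue $Y_2$ to $Y_1$ along the second summand. We get a pair over $\cC(R)$ whose boundary is the complex of $(S;\cV)$ and whose image over $\cQ(R)$ is the complex of $(X;\cH)$. Apply Lemma \ref{boundary}(2). For a normal map, use the quadratic kernel pairs over $X_1$ and $X_2$, whose union is the quadratic kernel over $X$.
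\end{proof}

\begin{proof}[Proof of Theorem \ref{transfer}]
After a homotopy, $f$ is a bundle map over $D$. Apply Lemma \ref{glue} to \eqref{split} pulled back to $M'$, or to the normal map $f$. This gives (1) in both versions.

If $u=0$, the circle bundle of $N'$ is $N'\times S^1$ with the product map to $B\pi\times S^1$. Split $S^1$ into two intervals. On both pieces take the countable direct sum of the $\Z\pi$-local system of $N'$. Glue by the identity over one endpoint, and over the other by the shift, which omits one summand. The holonomy is $\tau$, so Lemma \ref{glue} gives $\partial\tau_*\Sgn^L(N'\times S^1)=\Sgn^L(N')$ for the appropriate direction of the shift. The quadratic case is identical.
\end{proof}

\begin{proof}[Proof of Corollary \ref{invariance}]
Let $\sigma\in L^h_{m-2}(\Z\pi)$ be the surgery obstruction of $f|_{N'}$, so that $\delta(f)=(1+T)\sigma$. By Theorem \ref{transfer}(3), $\sigma$ vanishes with decoration $\dec{-1}$, and with decoration $p$ if $f$ is simple. Now (1) follows from \eqref{Roth}.

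For (2), recall that $\Sgn^K$ is the signature of a Hilbert--Poincar\'e complex, and that this signature is a cobordism invariant of projective complexes \cite{HR}. This settles the simple case. Under the hypothesis on $K_{-1}$, the map $K_{-1}(\Z\pi)\to K_{-1}(\mathbb C\pi)$ is zero, because $K_{-1}(\mathbb CH)=0$ for finite $H$. By naturality of \eqref{Roth}, $\sigma$ then vanishes in $L^p_{m-2}(\mathbb C\pi)$, which suffices.

In general, the quadratic form of Theorem \ref{transfer}(1) shows that $f|_{N'}\times\mathrm{id}_{S^1}$ has zero obstruction in $L^p_{m-1}(\Z[\pi\times\Z])$. So $\Sgn^K(N'\times S^1)=\Sgn^K(N\times S^1)$. For even $m$, the K\"unneth map sends these classes to $\Sgn^K(N')$ and $\Sgn^K(N)$ with no factor 2 \cite[Proposition 2.1]{KS}.
\end{proof}

\section{Proof of Theorem \ref{sharp}}

From now on $n\equiv2\pmod4$, and $\Z_2,\Q_2$ are the 2-adic integers and numbers. Let $E_8$ be the generator of $L_0(\Z)$ of signature 8.

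\begin{Theorem}\label{algebraic}
There are a finitely generated virtually free group $\pi$ and a closed oriented smooth manifold $Y^n\to B\pi$ such that $x=E_8\otimes\Sgn^L(Y)\in L_n^h(\Z\pi)$ has the following properties.
\begin{enumerate}
\item[(a)] The image of $x$ in $L_n^{\dec{-1}}(\Z\pi)$ is zero.
\item[(b)] The class $2(1+T)x\in L^n_h(\Z\pi)$ is not zero.
\end{enumerate}
\end{Theorem}

\begin{proof}[Proof of Theorem \ref{sharp}, assuming Theorem \ref{algebraic}]
Multiplying $Y$ by copies of $\CP^2$, we may take $n$ as large as we like. By surgery, make $Y$ connected with $\pi_1(Y)=\pi$. Put $N=Y\times\CP^2$.

The characteristic class $3h-e_1-\dots-e_8$ has square 1, and so defines a degree one map $\CP^2\mathbin\#8\overline{\CP}{}^2\to\CP^2$. This map preserves $w_2$. The two stable tangent bundles therefore differ by a bundle pulled back from $S^4$, and the map is normal. Its obstruction is $-E_8$. Its product with $Y$ is a normal map $g$ to $N$ with obstruction $-x$.

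Product with $T^2$ factors through $L^{\dec{-1}}_*(\Z\pi)\to L^h_{*+2}(\Z[\pi\times\Z^2])$ \cite[Section 17]{R92}. By (a), $g\times\mathrm{id}_{T^2}$ is normally cobordant to a homotopy equivalence $f$. By transversality, $f|_{N'}$ is normally cobordant to $g$. So $\delta(f)=-(1+T)x$, which has order 4 by (a), (b) and \eqref{Roth}.

For the second assertion use the normal map $\CP^2\mathbin\#K3\to\CP^2$ instead. The obstruction becomes $-2x$, which vanishes in $L^p_*(\Z\pi)$. Its product with $T^2$ thus vanishes in $L^s_*(\Z[\pi\times\Z^2])$. We get a simple homotopy equivalence with $\delta(f)=-2(1+T)x$.
\end{proof}

\subsection{The group and the manifold}
For a finite group $H$ with complex representation ring $R(H)$, let $R^-(H)$ be the group of homomorphisms $s\colon R(H)\to\Z$ with $s(\bar\xi)=-s(\xi)$. Induction is given by $(\Ind s)(\xi)=s(\xi|_H)$. An $n$-dimensional Poincar\'e complex or pair over $\Z H$ has a multisignature $\sign\in R^-(H)$. It is additive under gluing, commutes with induction, and vanishes for closed manifolds. If $X^{n-1}\to BH$ is a closed manifold and $rX=\partial V$ over $BH$, then $\varrho(X)=\sign(V)/r$ is Wall's $\rho$-invariant.

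We use three lemmas, proved in the Appendix. The first collects known facts \cite{Wall,HMil,HMad}.

\begin{Lemma}\label{forms}
Let $H$ be a finite $2$-group.
\begin{enumerate}
\item The map $L_n^{\dec{-1}}(\Z H)\to L^p_n(\Z[\frac12]H)\oplus\Z/2$, with second entry the Arf invariant, is injective. Its image consists of the pairs whose first entry vanishes over $\Q_2H$.
\item If $H$ has no irreducible representation of quaternionic type, then $L_n^p(\Z H)=L_n^{\dec{-1}}(\Z H)$, and this group is detected by the multisignature and the Arf invariant.
\item If $H$ is abelian, then $8R^-(H)\subset\sign L_n^p(\Z H)$. If $H$ is cyclic, then $L^p_{n-1}(\Z H)=0$.
\end{enumerate}
\end{Lemma}

\begin{Lemma}\label{approx}
Let $\phi\colon\Z/8\to\Z[\frac12]$ be an odd function. For all large $n$, and then all large powers $q$ of $2$, there is a null-bordant closed oriented $(n-1)$-manifold $X$ with a map to $B(\Z/q)$ such that $\varrho(X)(a)\equiv\phi(a)\pmod\Z$ for each character $a\in\Z/q$.
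\end{Lemma}

\begin{Lemma}\label{wreath}
Let $A'$ be a finite abelian $2$-group and $P=(C_2)^r$. Embed $A'$ diagonally in the center of $G=(A')^P\rtimes P$. Then $G$ has no irreducible representation of quaternionic type. For large $r$, the map $\widetilde\Omega^{SO}_{n-1}(BA')\to\widetilde\Omega^{SO}_{n-1}(BG)$ is zero.
\end{Lemma}

Let $Q=\langle c,j\mid c^8=1,\ j^2=c^4,\ jcj^{-1}=c^{-1}\rangle$ be the quaternion group of order 16. Put
\[
A_0=\langle c\rangle\times (C_2)^4\subset F_0=Q\times (C_2)^4,\qquad
A=A_0\times C_4\times (C_2)^8\subset F=F_0\times C_4\times (C_2)^8 .
\]
Let $\zeta=e^{2\pi i/8}$. Let $\chi$ be the character of $A_0$ or $A$ with $\chi(c)=\zeta$ which is trivial on the other factors. We write $\iota$ for the inversion of any abelian group.

The ring $\Z[\frac12]A$ has the factor $\Z[\frac12,\zeta]$ belonging to $\chi$. Over this factor take the skew-hermitian form $\langle i,i\rangle$. It is hyperbolic over $\Q_2(\zeta)$, because $-1$ is a norm from $\Q_2(\zeta)$ to $\Q_2(\sqrt2)$. By Lemma \ref{forms} it lifts to a class $w\in L_n^p(\Z A)$ with Arf invariant zero. We have $\sign(w)(\chi)=\pm2$, and $\sign(w)$ vanishes on the characters not Galois conjugate to $\chi$. Over $\Z[\frac12]F$ the element $j$ gives $\langle i\rangle\cong\langle-i\rangle$, so the form becomes hyperbolic. By Lemma \ref{forms}(1),
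\begin{equation}\label{wdies}
\Ind_A^Fw=0\in L_n^{\dec{-1}}(\Z F).
\end{equation}

\begin{Construction}\label{group}
(1) Let $I$ range over the cyclic subgroups of $A$; they have order at most 8. By Artin's induction theorem,
\[
\sign(w)=\sum_I\Ind_I^A\phi_I\quad\text{with}\quad\phi_I\in R^-(I)\otimes\Z[\tfrac12].
\]

(2) By Lemma \ref{approx}, choose $n$, cyclic groups $Z_I\supset I$ of a common order $q\geq8$, and null-bordant manifolds $X_I^{n-1}\to BZ_I$ with
\begin{equation}\label{choice}
\varrho(X_I)\equiv\tfrac1{128}\Ind_I^{Z_I}\phi_I\pmod{R^-(Z_I)}.
\end{equation}

(3) Let $A'$ be the pushout of $A\leftarrow\bigoplus_I I\to\bigoplus_I Z_I$ in abelian groups. It contains $A$ and all $Z_I$, and $A'/A=\bigoplus_I Z_I/I$. In particular the sets $Z_I\setminus I$ are disjoint from each other and from $A$.

(4) Choose $G\supset A'$ by Lemma \ref{wreath}, so that each $X_I$ bounds a manifold $V_I\to BG$. Extend $\iota$ to $G$ by inverting $(A')^P$ and fixing $P$.

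(5) Let $\pi$ be the fundamental group of the following graph of groups. The vertex groups are $F$ and $G$, joined by one edge with group $A$. For each $I$ there is a loop at $G$ with group $Z_I$, whose stable letter inverts $Z_I$. All these groups are finite, so $\pi$ is virtually free.

(6) Let $V_I^\iota$ be $V_I$ with its map to $BG$ composed with $\iota$. Join the boundaries of $V_I$ and $-V_I^\iota$ by a cylinder running along the loop $I$. This gives a closed manifold $Y_I\to B\pi$. Let $Y$ consist of eight copies of $\bigsqcup_IY_I$.
\end{Construction}

\begin{Lemma}\label{realize}
The image of $x=E_8\otimes\Sgn^L(Y)$ in $L_n^p(\Z\pi)$ is $\Ind_A^\pi w$.
\end{Lemma}

\begin{proof}
By Lemma \ref{forms}(3), the quadratic complex $E_8\otimes X_I$ has a projective null-cobordism $B_I$ over $\Z Z_I$. Put $x_I=(E_8\otimes V_I)\cup-\Ind B_I\in L^p_n(\Z G)$. Over $\Z\pi$ the stable letter identifies $B_I$ with $\iota B_I$, compatibly with the gluing in $Y_I$. Hence $E_8\otimes\Sgn^L(Y_I)$ is the image of $x_I-\iota x_I$.

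We have $\sign(V_I)=\Ind\varrho(X_I)$, so \eqref{choice} gives
\[
\sign(8x_I)=\Ind_{Z_I}^G\bigl(64\varrho(X_I)-8\sign B_I\bigr)\in\tfrac12\Ind_I^G\phi_I+\Ind_{Z_I}^G8R^-(Z_I).
\]
By Lemma \ref{forms}(3) there is $r_I\in L^p_n(\Z Z_I)$ such that $x_I'=8x_I+\Ind r_I$ has multisignature $\frac12\Ind\phi_I$. The class $r_I-\iota r_I$ dies in $\pi$. So $x$ is the image of $\sum_I(x_I'-\iota x_I')\in L^p_n(\Z G)$. This sum has multisignature $\sum_I\Ind\phi_I=\sign(\Ind_A^Gw)$ and Arf invariant zero. By Lemma \ref{forms}(2) it equals $\Ind_A^Gw$.
\end{proof}

Together with \eqref{wdies}, this proves Theorem \ref{algebraic}(a). By \eqref{double} it also gives
\begin{equation}\label{twox}
2x=\Ind_A^\pi\mathbf d(w)\in L_n^h(\Z\pi).
\end{equation}

\subsection{Two invariants}
The first tool turns symmetric complexes into quadratic ones. It is modelled on the desuspension invariant of Browder and Livesay \cite{BL}. Let $\epsilon_0$ be the character of order two of $C_4$.

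\begin{Lemma}\label{theta}
There is a homomorphism $\theta\colon\cW^n(\Z[H\times C_4])\to\cW_n(\Z H)$, natural in the finite group $H$. The underlying complex of $\theta y$ is $y\otimes_{\Z C_4}\Z[C_4/C_2]$, and $\sign(\theta y)(\xi)=\sign(y)(\xi(1-\epsilon_0))$.
\end{Lemma}

For each of the last eight factors $C_2=\langle e\rangle$ of $A$ and $F$, take the difference of the maps induced by $e\mapsto1$ and $e\mapsto-1$. Composing these with $\theta$ gives homomorphisms
\[
\Theta\colon\cW^n(\Z A)\to\cW_n(\Z A_0),\qquad\Theta\colon\cW^n(\Z F)\to\cW_n(\Z F_0),
\]
which commute with induction. Let $\epsilon_1,\dots,\epsilon_8$ be the sign characters of these factors, and put $\eta=\prod_{i=1}^8(1-\epsilon_i)$. Then
\begin{equation}\label{signTheta}
\sign(\Theta y)(\xi)=\sign(y)\bigl(\xi(1-\epsilon_0)\eta\bigr).
\end{equation}

The second tool is an invariant of projective classes. Fix an embedding $\Q(\mu_{2^\infty})\subset\overline\Q_2$. For a finite 2-group $H$, let $\cU(H)$ be the group of Galois equivariant homomorphisms from $R(H)$ to the units of $\overline\Q_2$. Let $D(\Z H)$ be the kernel of the map from $\widetilde K_0(\Z H)$ to the class group of a maximal order. We use Fr\"ohlich's description \cite[\S\S49--52]{CR}. If $H$ has no quaternionic representation, then $D(\Z H)$ is the quotient of $\cU(H)$ by $\Det(\Z_2H^\times)$ and by the homomorphisms with values in global units. Induction is given by restriction of characters. For abelian $H$, the index of $D(\Z H)$ is odd by Weber's theorem, and it is 1 for $A$ and $A_0$. If $f\in\cU(A)$ represents $[y]$, then
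\begin{equation}\label{classTheta}
\xi\longmapsto f\bigl(\xi(1+\epsilon_0)\eta\bigr)\quad\text{represents }[\Theta y].
\end{equation}

Let $\epsilon$ range over the 16 characters of the factor $(C_2)^4$ of $A_0$. Let $\eta_0=\sum\pm\epsilon$ be the product of $1-\epsilon$ over the four coordinate characters. For any unit $t$ of $\Z_2[\zeta][(C_2)^4]$ we have
\begin{equation}\label{sixteen}
\prod_\epsilon\epsilon(t)^{\pm1}\equiv1\pmod{16},
\end{equation}
with the signs of $\eta_0$. Indeed, if $t\equiv1\bmod2^k$ with $k\geq0$, then $t|_{e=1}/t|_{e=-1}\equiv1\bmod2^{k+1}$ for each generator $e$.

Put $\Omega=\Z_2[\zeta]^\times/\langle\zeta\rangle\Z_2[\sqrt2]^\times$, written additively. The map $\beta\mapsto\log(\beta/\bar\beta)$ is injective on $\Omega$. To see this, note that $\beta/\bar\beta=\zeta^{2k}$ forces $\beta\in\zeta^k\Z_2[\sqrt2]^\times$. The case $\beta/\bar\beta=\zeta^{2k+1}$ would force $\beta\in\zeta^k(1+\zeta)\Q_2(\sqrt2)^\times$, whose elements have odd valuation. So $\Omega$ is torsion free.

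Global units vanish in $\Omega$, and units congruent to 1 modulo 16 are fourth powers. By \eqref{sixteen} we can therefore define
\[
\omega\colon\widetilde K_0(\Z A_0)\longrightarrow\Omega/4\Omega,\qquad\omega[f]=f(\chi\eta_0).
\]
Conjugation acts on $\Omega$ by $-1$, so $\omega(b^*)=\omega(b)$ and $\omega(\iota b)=-\omega(b)$. The norm induces a homomorphism $\Nm$ from $\Omega/2\Omega$ to the square classes of $\Q_2(\sqrt2)$. The following three lemmas are proved in the Appendix.

\begin{Lemma}\label{disc}
Let $v$ be a nonsingular skew-hermitian form on a projective $\Z A_0$-module. If $\Nm\omega([v])=1$, then $\sum_\epsilon\sign(v)(\chi\epsilon)\equiv0\pmod4$.
\end{Lemma}

\begin{Lemma}\label{spinor}
If $b\in\widetilde K_0(\Z A_0)$ and $\Hyp(\Ind b)=0$ in $\cW_n(\Z F_0)$, then $\Nm\omega(b)=1$.
\end{Lemma}

\begin{Lemma}\label{small}
Suppose that $y\in\cW^n(\Z A)$ and that $\Ind_A^Gy=\sum_I\Ind_{Z_I}^Gy_I$ for some $y_I\in\cW^n(\Z Z_I)$. Then $\sign(\Theta y)\in16R^-(A_0)$ and $\omega([\Theta y])=0$.
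\end{Lemma}

\subsection{Proof of Theorem \ref{algebraic}(b)}
Suppose that $2(1+T)x=0$. Put $z=(1+T)\mathbf d(w)\in L^n_h(\Z A)$. By \eqref{twox}, $\Ind_A^Fz$ dies in $\pi$. Apply Lemma \ref{MV} with base vertex $F$. We get $y\in\cW^n(\Z A)$ which satisfies $\Ind_A^Fy=\Ind_A^Fz$ and the hypothesis of Lemma \ref{small}. Let $v=\Theta(z-y)\in\cW_n(\Z A_0)$. Since $[z]=0$, we have
\[
\Ind_{A_0}^{F_0}v=0,\qquad\omega([v])=0.
\]

Lift $w$ to $\cW_n(\Z A)$ and put $w'=\Theta(1+T)w$. Then $\sign v=2\sign w'-\sign\Theta y$. By Lemmas \ref{small} and \ref{forms}(3), there is a $(-1)$-quadratic form $v_1$ on a projective $\Z A_0$-module with
\[
\sign v=2\sign v_1,\qquad\sign v_1\equiv\sign w'\pmod 8.
\]
By \eqref{signTheta}, $\sign(w')(\chi\epsilon)$ is $\pm2$ for $\epsilon=1$ and is zero otherwise. So Lemma \ref{disc} gives
\begin{equation}\label{contra}
\Nm\omega([v_1])\neq1.
\end{equation}

The class $v-v_1+\iota v_1$ has multisignature zero. Its Arf invariant is that of $v$, which is zero because $\Ind v=0$. By Lemma \ref{forms}(2),
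\[
v-v_1+\iota v_1=\Hyp(b)\quad\text{for some }b\in\widetilde K_0(\Z A_0).
\]
Conjugation by $j$ induces $\iota$ on $A_0$, so $v_1$ and $\iota v_1$ become isometric over $F_0$. Hence $\Hyp(\Ind b)=0$, and $\Nm\omega(b)=1$ by Lemma \ref{spinor}.

On the other hand, taking projective classes in the last display gives $-2\omega([v_1])=2\omega(b)$ in $\Omega/4\Omega$. As $\Omega$ is torsion free, $\omega([v_1])\equiv\omega(b)\pmod{2\Omega}$. This contradicts \eqref{contra}.\qed

\section{Appendix}

\subsection{Forms and bordism over finite 2-groups}

\begin{proof}[Proof of Lemma \ref{forms}]
By Carter \cite{Car}, $K_{-i}(\Z H)=0$ for $i\ge2$, and also for $i=1$ if $H$ has no quaternionic representation. The rings $\Z[\frac12]H$, $\Z_2H$ and $\Q_2H$ have no negative $K$-groups. So the arithmetic Mayer--Vietoris sequence \cite[\S6.3]{R81}, \cite{HMad} reads
\[
L^p_{n+1}(\Q_2H)\to L_n^{\dec{-1}}(\Z H)\to L_n^p(\Z[\tfrac12]H)\oplus L^p_n(\Z_2H)\to L^p_n(\Q_2H).
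\]
The first group is zero because $\Q_2H$ is semisimple. The group $L^p_n(\Z_2H)=\Z/2$ is generated by the Arf form, which is hyperbolic over $\Q_2$. This proves (1).

In (2), $\Z[\frac12]H$ is a product of maximal orders in matrix algebras over subfields of $\Q(\mu_{2^\infty})$. Its Witt group injects into that of $\Q H$. Real fields carry alternating forms and contribute nothing. Over a complex field we have a hermitian form which is unimodular at the odd primes and hyperbolic at 2. If its signatures vanish, it is hyperbolic at every place, hence hyperbolic by Landherr's theorem.

For (3), the real units of a 2-power cyclotomic field take all possible signs, by Weber's theorem. So differences of rank one forms over $\Z[\frac12]H$ realize $2R^-(H)$. Since $L^p_n(\Q_2H)$ is killed by 4, part (1) gives the first assertion. The vanishing of $L_1^p$ for cyclic 2-groups is part of the calculation in \cite{HMil}.
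\end{proof}

\begin{proof}[Proof of Lemma \ref{approx}]
Let $B^{n-2}$ be a closed oriented manifold with Hirzebruch class $\mathcal L$, and with a complex line bundle of Chern class $x$. Let $X$ be the quotient of the circle bundle by $\mu_q$. It bounds a disk bundle, so a 2-power multiple of it bounds over $B\mu_q$, and $\varrho(X)$ has values in $\Z[\frac12]$.

Apply the $G$-signature theorem \cite{AS}, using the disk bundle of the original line bundle. The group $\mu_q$ acts trivially on its cohomology, so its $G$-signature is zero. Thus the character of $\varrho(X)$ at $g\ne1$ is, up to a sign independent of $g$,
\[
\Bigl\langle\frac{ge^{2x}+1}{ge^{2x}-1}\,\mathcal L,[B]\Bigr\rangle .
\]
Only even powers of $x$ contribute, because $4$ divides $\dim B$. With this convention the formula gives the correct value zero at $g=1$. For $0<a<q$ we have
\[
\frac1q\sum_{g\in\mu_q}g^{-a}\frac{ge^{2x}+1}{ge^{2x}-1}=\frac{e^{(2a-q)x}}{\sinh qx},
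\]
whose even part is $\sinh(2ax)\coth(qx)-\cosh(2ax)$. With a suitable orientation of $X$, therefore,
\[
\varrho(X)(a)=\frac{p(a)}q+r(a,q),\qquad p(a)=\Bigl\langle\frac{\sinh 2ax}{x}\,\mathcal L,[B]\Bigr\rangle,
\]
where $r$ is a rational polynomial depending only on $B$ and $x$.

Take $B_i=\CP^{2i}\times\CP^{(n-2)/2-2i}$, with the Hopf bundle of the first factor. The corresponding polynomial $p_i$ is odd of degree exactly $2i+1$. By Mahler's theorem, the odd continuous function $\phi\colon\Z_2\to\Q_2$ is a uniform limit of odd polynomials. So for large $n$ there are $c_i\in\Z[\frac12]$ with $\sum c_ip_i(a)-\phi(a)\in\Z_2$ for all $a\in\Z$. For large $q$ we have $qc_i\in\Z$ and $qc_ir_i(a,q)\in\Z_2$ for all $a\in\Z$. The disjoint union of $qc_i$ copies of the manifolds $X_i$ then has the required invariant.
\end{proof}

\begin{proof}[Proof of Lemma \ref{wreath}]
An irreducible representation of $G$ is induced from a linear character $\lambda$ of $(A')^P\rtimes P_0$. Here $P_0$ is the stabilizer of $\lambda|_{(A')^P}$, and $\lambda(P_0)\subset\{\pm1\}$. If the representation is self-dual, some $t\in P$ conjugates $\lambda$ to $\bar\lambda$. If $t\in P_0$, then $\lambda$ is real. Otherwise, induce $\lambda$ to the group generated by its domain and $t$. Since $t^2=1$, the result preserves a nonsingular symmetric bilinear form. In both cases the type is real.

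For $J\subset P$ let $\Delta_J\colon A'\to G$ be the diagonal into the coordinates in $J$. On reduced bordism put $d_J=\sum_{J'\subset J}(-1)^{|J\setminus J'|}(\Delta_{J'})_*$. Then $(\Delta_P)_*=\sum_{J\neq\emptyset}d_J$. By the stable splitting of a product, $d_J$ factors through the reduced bordism of $(BA')^{\wedge J}$. So it vanishes in degree $n-1$ when $|J|\geq n$.

Translates of $J$ give the same $d_J$, as they differ by inner automorphisms of $G$. For $0<|J|<n$ the stabilizer of $J$ has order less than $n$. So the number of translates is a power of 2 exceeding $2^r/n$. For large $r$ this number kills the finite 2-group $\widetilde\Omega^{SO}_{n-1}(BA')$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{theta}]
Let $C_4=\langle t\rangle$ and $R=\Z[H\times\langle t^2\rangle]$, so that $\Z[H\times C_4]=R\oplus tR$. View a symmetric Poincar\'e complex as a complex $X$ with a homotopy symmetric pairing into $R\oplus tR$. Restrict $X$ to $R$ and project the pairing to $tR$. The new pairing is nonsingular, since this projection identifies $\operatorname{Hom}_{R\oplus tR}(X,R\oplus tR)$ with $\operatorname{Hom}_R(X,tR)$.

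The involution permutes the $\Z$-basis $H\times\{t,t^3\}$ of $tR$ freely, so the Tate cohomology of $tR$ vanishes. By induction on the length of $X$, so do the hyperquadratic $Q$-groups of $X$ with values in $tR$. Thus symmetric structures with values in $tR$ refine uniquely to quadratic structures, for complexes and for pairs.

Now set $t^2=1$ and identify $t\Z H$ with $\Z H$. This gives a quadratic Poincar\'e complex over $\Z H$. The construction is natural and takes free modules to free modules, so it respects strict cobordism. Over $\mathbb C$ the new pairing is $\frac12\phi_+\oplus-\frac12\phi_-$, where $\phi_\pm$ is the original pairing at $t=\pm1$. This gives the multisignature.
\end{proof}

\subsection{Discriminants and spinor norms}
Let $\mathfrak M$ be the maximal order of $\Q A_0$. For a projective $\Z A_0$-module $P$ of rank $r$, choose a basis of $P\otimes\mathfrak M$ and a basis of $P\otimes\Z_2$. If $a\in GL_r(\mathfrak M\otimes\Z_2)$ is the change of basis, then $\Det(a)$ represents $[P]$. In square classes, therefore,
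\begin{equation}\label{Nmomega}
\Nm\omega([P])=\prod_\epsilon\Nm\det\chi\epsilon(a).
\end{equation}

\begin{proof}[Proof of Lemma \ref{disc}]
Let $d_\epsilon\in\Z[\sqrt2]^\times$ be the determinant of the hermitian form $iv$ at $\chi\epsilon$, in the first basis. In the second basis the determinants are $i^r\chi\epsilon(d)$ for a single $d\in\Z_2A_0^\times$. By \eqref{sixteen} their product is a square in $\Q_2(\sqrt2)$. The two determinants at $\chi\epsilon$ differ by $\Nm\det\chi\epsilon(a)$. So $\Nm\omega([v])$ is the square class of $\prod_\epsilon d_\epsilon$.

None of $-1$ and $\pm(1+\sqrt2)$ is a square in $\Q_2(\sqrt2)$. The hypothesis thus makes $\prod_\epsilon d_\epsilon$ a square in $\Z[\sqrt2]$, hence positive. Its sign is $\prod_\epsilon(-1)^{(r-s_\epsilon)/2}=(-1)^{\sum_\epsilon s_\epsilon/2}$, where $s_\epsilon=\sign(v)(\chi\epsilon)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{spinor}]
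Write $b=\pm[P]$. The hyperbolic form on $\Ind P$ is stably free and is zero in Wall's group $L^h_n(\Z F_0)$. After adding a free module to $P$, it is isometric to the hyperbolic form on $(\Z F_0)^r$. In the two bases above, this isometry becomes automorphisms $g$ over $\Z[\frac12]F_0$ and $h$ over $\Z_2F_0$ of the standard hyperbolic form. Over $\Q_2F_0$ they satisfy $g=h\cdot\operatorname{diag}(a,a^{*-1})$, after replacing $a$ by its inverse if necessary.

Let $\psi=\Ind_{\langle c\rangle}^Q\chi$. Each $\psi\epsilon$ defines a totally definite quaternion algebra over $\Q(\sqrt2)$, split at every finite place. The isometry group of our form at $\psi\epsilon$ is a form of $O_{4r}$. At both real places it is the connected group $O^*(4r)$. So $g$ has determinant 1 there, and its spinor norm $\sn_\epsilon(g)$ is totally positive. At odd primes $g$ preserves a unimodular lattice, so $\sn_\epsilon(g)$ has even valuation \cite[92:5]{OM}. The ring $\Z[\sqrt2]$ is principal and its totally positive units are squares. Hence $\sn_\epsilon(g)$ is the class of $1$ or of $2+\sqrt2$.

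The ring $\Z_2F_0$ is local. Over its residue field, every Lagrangian is complementary to a coordinate Lagrangian. So after composing $h$ with swaps $e_k\mapsto f_k$, $f_k\mapsto-e_k$ of the hyperbolic basis, its upper left block is invertible. It is then a product of two unipotent isometries and an element $\operatorname{diag}(a',a'^{*-1})$ with $a'\in GL_r(\Z_2F_0)$.

At $\psi\epsilon$ all these factors have determinant 1. Unipotent elements have trivial spinor norm. The spinor norm of a swap does not depend on $\epsilon$. The last factor has spinor norm $\det\psi\epsilon(a')$. Since $\psi$ is realized over $\Z[\zeta]$, \eqref{sixteen} shows that $\prod_\epsilon\sn_\epsilon(h)$ is a square in $\Q_2(\sqrt2)$.

Finally, $\det\psi\epsilon(a)=\Nm\det\chi\epsilon(a)$. By \eqref{Nmomega}, $\Nm\omega([P])=\prod_\epsilon\sn_\epsilon(g)$ is the class of $1$ or of $2+\sqrt2$. It is the class of a unit, so it is trivial.
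\end{proof}

\subsection{The integral logarithm}
Let $H$ be a finite 2-group and let $\Q_2[\operatorname{conj}H]$ be the vector space on its conjugacy classes. Let $\Phi$ be induced by $h\mapsto h^2$. For $f\in\cU(H)$ define $x_f$ and $\ell(f)$ in $\Q_2[\operatorname{conj}H]$ by
\[
\xi(x_f)=\log f(\xi)-\log f(\bar\xi),\qquad\ell(f)=(1-\tfrac12\Phi)x_f .
\]
Both are additive in $f$, commute with induction, and change sign under inversion of group elements. They vanish if the values of $f$ are global units, since then $f(\xi)/f(\bar\xi)$ is a root of unity.

We use the theorem of Oliver and Taylor \cite[Theorems 6.2 and 6.6]{Ol}. It says that for $a\in\Z_2H^\times$, the element $(1-\frac12\Phi)\log a=\sum a_h[h]$ has coefficients in $\Z_2$, and $\prod h^{a_h}=1$ in $H^{\mathrm{ab}}$. In particular $\ell(\Det a)$ is integral.

\begin{Lemma}\label{sawtooth}
Let $Z=\Z/q$ with $q\geq8$ a power of $2$, and let $Z'$ be its subgroup of order $8$. Let $f\in\cU(Z)$ and $\ell(f)=\sum\ell_t[t]$. If $\ell_t\in\Z_2$ for all $t\notin Z'$, then $\ell_t\in2^{-7}\Z_2$ for all $t$.
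\end{Lemma}

\begin{proof}
Let $\saw y=y-\lfloor y\rfloor-\frac12$ for $y\notin\Z$, and $\saw y=0$ for $y\in\Z$. We first claim that
\begin{equation}\label{integral}
\sum_t\ell_t\saw{bt/q}\in\Z_2\qquad\text{for every }b\in\Z .
\end{equation}
The sum equals $\sum_t(x_f)_t\,\kappa(bt/q)$, where $\kappa(y)=\saw y-\frac12\saw{2y}$. We have $\kappa(y+\frac12)=-\kappa(y)$. So $t\mapsto\kappa(bt/q)$ is a combination of Galois conjugates of the character $\xi_b(t)=e^{2\pi ibt/q}$, and the sum depends only on $f(\xi_b)$.

The character $\xi_b$ maps $\Z_2Z^\times$ onto the units of $\Z_2[\xi_b]$, so we may assume that $f=\Det a$. The sum is then $2\sum a_t\saw{bt/q}\equiv2b\sum a_tt/q$ modulo $\Z_2$. This is integral by the theorem just quoted, which proves \eqref{integral}.

Put $\alpha=\sum_{t\notin Z'}\ell_tt/q$ and $S(b)=\sum_{t\in Z'}\ell_t\saw{bt/q}$. By \eqref{integral} and the hypothesis, $2b\alpha+2S(b)\in\Z_2$. Since $S(8)=0$, we get $16\alpha\in\Z_2$, and so $16S(b)\in\Z_2$ for all $b$. As $\ell_{-t}=-\ell_t$,
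\[
16\begin{pmatrix}S(1)\\S(2)\\S(3)\end{pmatrix}
=-4\begin{pmatrix}3&2&1\\2&0&-2\\1&-2&3\end{pmatrix}
\begin{pmatrix}\ell_{q/8}\\\ell_{2q/8}\\\ell_{3q/8}\end{pmatrix}.
\]
The displayed integer matrix has determinant $-32$, which gives the bound.
\end{proof}

\begin{proof}[Proof of Lemma \ref{small}]
Regard multisignatures as virtual characters. Since $A'$ is central in $G$, induction from $A'$ to $G$ is injective on them. So $\Ind\sign(y)=\sum_I\Ind\sign(y_I)$ already holds in $A'$. The sets $Z_I\setminus I$ are disjoint from each other and from $A$, so the character $\sign(y_I)$ vanishes outside $I$. Equivalently, its multiplicity at a linear character $\xi$ depends only on $\xi|_I$. Hence
\[
\sign(y)(\xi)=\sum_Is_I(\xi|_I)\quad\text{for some homomorphisms }s_I\colon R(I)\to\Z .
\]
A cyclic group has at most one character of order two. So the restriction of $(1-\epsilon_0)\eta$ to $I$ lies in $2^8R(I)$, and \eqref{signTheta} gives the first assertion.

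For the second we may multiply $y$ and the $y_I$ by an odd integer. So assume that $[y]$ and $[y_I]$ are represented by $f\in\cU(A)$ and $f_I\in\cU(Z_I)$. The element $\Ind f\cdot\prod_I\Ind f_I^{-1}$ represents zero in $D(\Z G)$, so its image under $\ell$ is integral. Distinct elements of $A'$ are not conjugate in $G$. Therefore
\[
\ell(f)-\sum_I\ell(f_I)\in\Z_2[A'].
\]
By the same disjointness, $\ell(f_I)$ is integral outside $I$. Lemma \ref{sawtooth} gives $\ell(f_I)\in2^{-7}\Z_2[Z_I]$, and so $\ell(f)\in2^{-7}\Z_2[A]$.

The element $\Phi^2\ell(f)$ changes sign under inversion and is supported on elements of order at most 2, so it is zero. Thus $x_f=(1+\frac12\Phi)\ell(f)\in2^{-8}\Z_2[A]$.

By \eqref{classTheta}, $\omega([\Theta y])$ is the class of $\beta=f(\xi)$, where $\xi=\chi\eta_0(1+\epsilon_0)\eta$. This virtual character has thirteen factors with values in $\{0,2\}$. So $\log(\beta/\bar\beta)=\xi(x_f)=32\gamma$ for some $\gamma=-\bar\gamma\in\Z_2[\zeta]$. The unit $\beta'=\exp(4\gamma)$ satisfies $4\log(\beta'/\bar\beta')=32\gamma$. Hence $\beta$ and $\beta'^4$ have the same class in $\Omega$, and $\omega([\Theta y])=0$.
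\end{proof}

\end{document}
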